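\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CJ}{\mathcal J}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\rem}{\medskip\noindent{\bf Remark} }
\newcommand{\fine}{\hfill$\diamond$\medskip}

\begin{document}

\begin{center}
{\LARGE Separation of variables for the Lagrange top on a simple Lie algebra: existence and rationality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
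\noindent
We consider the Lagrange top on any complex simple Lie algebra, with its three compatible Poisson tensors. We construct one set of algebraic variables which separates the Hamilton--Jacobi equation on the generic symplectic leaves of every nonzero linear combination of these tensors. We then prove that separation variables with rational symmetric functions exist if and only if the algebra is of type $A$. For the top on $\so(N)$, they exist exactly when $N=3,4,6$.
\end{abstract}

\section{Introduction}

The classical Lagrange top ($LT$) is Hamiltonian for three compatible Poisson tensors $P_0,P_1,P_2$ on $\so(3)\times\so(3)$. Morosi and Tondo \cite{MT} proved that its Hamilton--Jacobi (HJ) equation separates on the symplectic leaves of each of them. Their variables are \emph{rational}: the symmetric functions of the separated pairs are rational on the phase space. For Lax matrices in $\mathfrak{gl}(N)$, the divisor of an eigenvector gives rational separation variables \cite{AHH,Sk,Ge}, and these serve a whole linear family of Poisson tensors \cite{DeM,HH}.

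The $N$-dimensional symmetric heavy top \cite{Ra,DGJ}, however, lives on $\so(N)$. Outside type $A$ the flows linearize on Prym varieties, and the eigenvector divisor has more points than there are degrees of freedom. Hurtubise and Markman \cite{HM,Hu} describe such systems by means of a higher-dimensional variety, in place of the surface which carries a separated pair. For Hitchin systems of classical groups, Sheinman \cite{Sh} takes points of the spectral curve as phase coordinates, and observes that the usual Jacobi inversion fails for the Abel--Prym map. This leaves open whether some other curve could give rational variables, as happens in low dimension through isogenies. Enolski and Fedorov \cite{EF} raise a question of this kind for the Manakov top on $\so(5)$.

In this paper we treat the $LT$ on an arbitrary simple Lie algebra $\g$, with a regular centre-of-mass element, and prove two results. First, there are algebraic (finitely multivalued) variables which separate the HJ equation for all nonzero combinations of $P_0,P_1,P_2$ at once (Theorem \ref{exist}). For $\so(3)$ they are the variables of \cite{MT}. Second, outside type $A$ the multivaluedness cannot be removed: a generic leaf has no rational separation variables, whatever the separation curves. In rank at least four this remains true when algebraic functions of the integrals of motion are allowed (Theorem \ref{nogo}).

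The first proof applies Hecke modifications to Kostant's normal form. It draws on the spectrality of B\"acklund transformations and their use for separation \cite{KS,KMS}, on their interpretation as Hecke correspondences \cite{LOZ}, and on residue computations in the manner of \cite{KP}. The second proof compares the monodromy of the invariant manifolds with that of a family of curves. Degenerations have been used to distinguish other abelian varieties from Jacobians, e.g.\ in \cite{Gw,MP}. The result of \cite{MP} concerns very general Prym varieties and does not cover the special families met here.

Sections 2 and 3 contain general facts on rational separation and on lattices. Section 4 reviews the tri-Hamiltonian structure and the invariant manifolds of the $LT$, and Section 5 constructs the separation variables. The monodromy is computed in Section 6 and applied to the symplectic leaves in Section 7. All varieties are complex, and ``generic'' means outside a proper algebraic subset.

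\section{Rational separation variables and Jacobians}

We work under two assumptions.

\noindent{\bf i)} $(S,\Omega)$ is a smooth irreducible symplectic variety of dimension $2n$, and $h:S\to U$ is a surjective submersion with irreducible Lagrangian fibres $M_h$. The letter $h$ also denotes a point of $U$.

\noindent{\bf ii)} Each $M_h$ is a dense open subset of an extension of an abelian variety $A_h$ by an algebraic torus. The Hamiltonian vector fields of the functions on $U$ are translation invariant.

\begin{prop}\label{def}{\bf Definition}
Let $Y$ be a smooth quasi-projective surface, possibly disconnected, with a rational $2$-form $\eta$. A \emph{rational separation} is a rational map $S\dashrightarrow{\rm Sym}^nY$ whose local branches $z_1,\dots,z_n$ satisfy
\begin{equation}\label{sep}
\Omega=\sum_{i=1}^n z_i^*\eta,\qquad {\rm rank}\,(z_i|_{M_h})\le 1 .
\end{equation}
A \emph{fibrewise rational separation} is a rational separation of $S\times_UU'$, for some \'etale map $U'\to U$ with $U'$ irreducible.
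\end{prop}

For $Y=\C^2$ and $\eta=dx\wedge dy$, conditions (\ref{sep}) say that the pairs $z_i=(x_i,y_i)$ are canonical and obey relations $\Phi_i(x_i,y_i;h)=0$. These relations are not prescribed, and the map need not be birational. In a fibrewise rational separation, the symmetric functions of the $z_i$ may also involve algebraic functions of the integrals.

\begin{prop}\label{jac}{\bf Proposition}
If $S$ has a rational separation, then over a dense open subset of $U$ there are a family of smooth projective curves $C_h$, possibly disconnected, and an isomorphism of local systems $H_1(A_h,\Q)\simeq H_1(C_h,\Q)$.
\end{prop}
\pf Since $\Omega$ is nondegenerate, $(z_1,\dots,z_n)$ is generically a local isomorphism to $Y^n$. Hence each $z_i$ has rank exactly one on a generic $M_h$, and the values of the $z_i$ sweep out an algebraic curve in $Y$. Let $C_h$ be its smooth projective model. After shrinking $U$, these curves form a smooth family. We obtain a generically finite dominant rational map
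$$
M_h\dashrightarrow Z_h=\prod_j{\rm Sym}^{n_j}C_{h,j},\qquad n_j\ge1,\quad \sum_j n_j=n,
$$
where the $C_{h,j}$ are the components of $C_h$. It induces a homomorphism of Albanese varieties $A_h\to{\rm Jac}(C_h)$, whose pull-back on holomorphic $1$-forms is injective.

To prove surjectivity, take a holomorphic $1$-form on $A_h$. By ii), its pull-back to $M_h$ is constant on each Hamiltonian field. So it equals $\Omega(\tilde\zeta,\cdot)|_{M_h}$, where $\tilde\zeta$ is any lift of some $\zeta\in T_hU$. Now pull $\eta$ back to the total space of the family of curves, contract it with a lift of $\zeta$, and restrict to $C_h$. This gives a rational $1$-form $\omega_\zeta$, independent of the lift. By (\ref{sep}), our form is $\sum_iz_i^*\omega_\zeta$, so it comes from a rational form on $Z_h$. The latter is holomorphic, because its pull-back to a smooth projective model of $M_h$ is holomorphic.

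Thus $A_h\to{\rm Jac}(C_h)$ is an isogeny. These isogenies come from one rational map on $S$, so they are compatible with monodromy. \fine

\section{Some properties of lattices}

We call a Euclidean lattice \emph{graphic} if, up to scale, it is the cycle lattice $H_1(\mathcal G,\Z)\subset\Z^{\rm edges}$ of a finite graph $\mathcal G$, with the sum of the squares of the entries as norm. The following is a standard consequence of semistable reduction \cite{DM}.

\begin{prop}\label{stable}{\bf Lemma}
Restrict an algebraic family of smooth projective curves to a punctured holomorphic disc centred at a boundary point of the base. Let $I$ be the intersection form, and assume that the monodromy $T$ on $H_1$ is unipotent. Then $I(u,Tu-u)$ is semidefinite and, up to sign, makes the quotient of $H_1(C,\Z)$ by its kernel a graphic lattice.
\end{prop}
Indeed, after a base change the family has a regular semistable model. Its monodromy $T^k$ is the product of the Dehn twists about the vanishing circles $c$, so $k\,I(u,Tu-u)=\pm\sum_cI(u,c)^2$. The numbers $I(u,c)$ map $H_1(C,\Z)$ onto the cycle lattice of the dual graph.

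\medskip
Let $R'_+$ be the positive roots of a system of type $D_4$ and let $E'=R'_+\times\{1,2\}$. Write $\alpha_e$ for the root underlying $e\in E'$ and ${\bf 1}_e$ for the standard basis of $\Z^{E'}$. Put
$$
V'_\Z=\Big\{u\in\Z^{E'}:\ \sum_eu_e\alpha_e=0\Big\},\qquad\mbox{with norm }\sum_eu_e^2 .
$$

\begin{prop}\label{dfour}{\bf Lemma}
Suppose that a Euclidean lattice contains $V'_\Z$ as a primitive sublattice, and that all its other vectors have norm greater than $8$. Then it is not graphic.
\end{prop}
\pf Call a vector minimal if it has the least norm in its class modulo $2$. In a graph, the edges on which a cycle is odd form a subgraph with even valences. This subgraph carries a congruent cycle with entries $\pm1$. So in a graphic lattice the minimal vectors have entries $0,\pm1$, and congruent minimal vectors have the same support. Their norm is the size of the support, suitably scaled.

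Suppose our lattice is graphic. For vectors of norm at most $8$, minimality can be checked in $V'_\Z$. Put $b_\alpha={\bf 1}_{\alpha,1}-{\bf 1}_{\alpha,2}$. The vectors $b_\alpha$ and $b_\alpha\pm b_\beta$ ($\alpha\ne\beta$) are minimal. Hence the supports of the $b_\alpha$ in the graph are disjoint, each of size $2$.

Choose four mutually orthogonal positive roots $\beta_j$. The other eight positive roots have the form $\alpha=\frac12\sum_j\epsilon_j\beta_j$ with $\epsilon_j=\pm1$. The sixteen vectors
$$
u_{\alpha,k}=\sum_{j=1}^4\epsilon_j{\bf 1}_{\beta_j,1}-2\cdot{\bf 1}_{\alpha,k}\qquad(k=1,2)
$$
are congruent modulo $2V'_\Z$ and have norm $8$. They are minimal: a vector of their class has four odd entries and, the $\beta_j$ being independent, also a nonzero even entry. So they have a common support of size $8$. Since $2b_\alpha=u_{\alpha,2}-u_{\alpha,1}$, this support contains eight disjoint sets of size $2$, which is impossible. \fine

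Now let $\Lambda_0$ be a lattice with a unimodular alternating form $u\cdot v$. A quadratic refinement is a map $\fq:\Lambda_0\to\Z/2$ with $\fq(u+v)=\fq(u)+\fq(v)+u\cdot v$. Its stabilizer in the symplectic group is denoted by $Sp(\Lambda_0,\fq)$.

\begin{prop}\label{janssen}{\bf Proposition \cite{Ja,Be}}
Let $\mathcal D\subset\Lambda_0$, and let $\Gamma_0$ be generated by the maps $u\mapsto u+(u\cdot\delta)\delta$, $\delta\in\mathcal D$. Assume that $\mathcal D$ generates $\Lambda_0$, is a single $\Gamma_0$-orbit, and contains two elements with product $1$. Assume also that it contains six elements whose intersection diagram modulo $2$ is $E_6$. Then either $\Gamma_0=Sp(\Lambda_0)$, or $\Gamma_0=Sp(\Lambda_0,\fq)$ for a refinement $\fq$ equal to $1$ on $\mathcal D$.
\end{prop}

\begin{prop}\label{position}{\bf Lemma}
Let $\CN\subset\Lambda_0\otimes\Q$ be a Lagrangian subspace such that $\fq$ is not identically zero on $\Lambda_0\cap\CN$. Let $\Lambda\subset\Lambda_0\otimes\Q$ be a lattice of full rank, unimodular for a rational multiple of the form. Then, for some $g\in Sp(\Lambda_0,\fq)$, the images of $g\Lambda$ and $\Lambda_0$ modulo $\CN$ are proportional.
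\end{prop}
\pf Rescale $\Lambda$ so that $\Lambda\subset\Lambda_0$. By the theorem on symplectic elementary divisors \cite{An}, $\Lambda_0$ has a symplectic basis $(e_i,f_i)_{i\le k}$ such that
$$
\Lambda=\bigoplus_i(\Z a_ie_i\oplus\Z b_if_i),\qquad a_1|\cdots|a_k\,|\,b_k|\cdots|b_1 .
$$
Choose $v_k\in\{e_k,f_k,e_k+f_k\}$ with $\fq(v_k)=1$. Put $s=a_k$ if $v_k=e_k$, and $s=b_k$ otherwise. For $i<k$ put $v_i=e_i+(b_i/s)f_i$. The $v_i$ span a Lagrangian $\CN_1$ with $\Lambda\cap\CN_1=s(\Lambda_0\cap\CN_1)$. By duality, the images of $\Lambda$ and $\Lambda_0$ modulo $\CN_1$ are proportional.

It remains to map $\CN_1$ to $\CN$. The integer points of either subspace have a basis $u_i$ with $\fq(u_1)=1$ and $\fq(u_i)=0$ for $i>1$. Complete it to a symplectic basis $(u_i,w_i)$. By substitutions $(w_1,w_i)\mapsto(w_1+u_i,w_i+u_1)$ we obtain $\fq(w_i)=0$ for $i>1$. Then $\fq(w_1)$ is the Arf invariant of $\fq$. So the two bases are related by an element of $Sp(\Lambda_0,\fq)$. \fine

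\section{The Lagrange top on a simple Lie algebra}

Let $\g$ be simple of rank $r$, with a nondegenerate invariant form $\la\,,\ra$, adjoint group $G$, Cartan subalgebra $\ft$, root system $R$ and Weyl group $W$. Let $Q^\vee\subset P^\vee\subset\ft$ be the coroot and coweight lattices, and put $n=|R|$. Fix a regular element $a\in\ft$.

The phase space is $M=\g\times\g$, with points $(m,\gamma)$. The $LT$ vector field $X_L$ is
$$
\dot m=[m,\omega]+[a,\gamma],\qquad\dot\gamma=[\gamma,\omega],\qquad\omega=m+Am_\ft,
$$
where $m_\ft$ is the projection of $m$ on $\ft$ and $A$ is a symmetric operator on $\ft$. For $\so(N)$ and $A=0$ this is the symmetric heavy top of \cite{Ra}.

Put $L(\lambda)=a\lambda^2+m\lambda-\gamma$. For $q(\lambda)=q_0+q_1\lambda+q_2\lambda^2$, the tensor $P_q=q_0P_0+q_1P_1+q_2P_2$ is defined by (see \cite{RS,HH})
\begin{equation}\label{bracket}
\{\la u,L(\lambda)\ra,\la v,L(\mu)\ra\}_q=\Big\la[u,v],\frac{q(\mu)L(\lambda)-q(\lambda)L(\mu)}{\lambda-\mu}\Big\ra .
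\end{equation}
If $q$ has two distinct roots $c_1,c_2$, then $P_q$ is the product of the Lie--Poisson structures for the variables $L(c_j)$, multiplied by $-q'(c_j)$. By continuity, every $P_q$ is Poisson. We have $X_L=P_2\,dH$ with $H=\frac12\la m,\omega\ra-\la a,\gamma\ra$. For $\so(3)$, with $a=(0,0,1)$ and $m=(\omega_1,\omega_2,c\,\omega_3)$, these are the vector field and the three tensors of \cite{MT}.

We use the following results of Kostant \cite{Ko}. Let $\rho$ be the half sum of the positive coroots. There are elements ${\sf e}_0,\dots,{\sf e}_r\in\g$ and basic invariants $p=(p_1,\dots,p_r)$, of degrees $d_k\ge2$, with
$$
[\rho,{\sf e}_0]=-{\sf e}_0,\qquad[\rho,{\sf e}_k]=(d_k-1){\sf e}_k,\qquad p_k\Big({\sf e}_0+\sum_{j\geq1}t_j{\sf e}_j\Big)=t_k .
$$
The elements ${\sf e}_0+\sum t_j{\sf e}_j$ form a transversal section of the regular orbits. The centralizer in $G$ of a regular element is connected and commutative, and the gradients $\nabla p_k$ are a basis of its Lie algebra.

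The integrals of motion are the coefficients of $h(\lambda)=p(L(\lambda))$. Put
$$
B=\{h:\ h_k=p_k(a)\lambda^{2d_k}+\mbox{lower terms}\},\qquad
D=\{f:\ \deg f_k\le2d_k-3\},
$$
where $h$ and $f$ are $r$-tuples of polynomials. Then $\dim B=n+2r$ and $\dim D=n$. From (\ref{bracket}) we obtain $P_q\,dh_k(\mu)=q(\mu)Y_k(\mu)$, where
\begin{equation}\label{lax}
Y_k(\mu)L(\lambda)=\sum_{j=0}^{2d_k-3}\mu^j\big[L(\lambda),(\lambda^{-j-1}\nabla p_k(L(\lambda)))_+\big]
\end{equation}
and $(\ )_+$ is the polynomial part. Applying $\ell\in D^*$ to $(Y_1,\dots,Y_r)$ gives a vector field $Y_\ell$ tangent to the level sets $M_h$. For a function $F$ on $B$,
\begin{equation}\label{ham}
P_q\,d(F\circ h)=Y_\ell,\qquad\ell(f)=dF(qf).
\end{equation}

Let $\Delta$ be the discriminant, defined by $\Delta(p(\xi))=\prod_{\alpha\in R}\alpha(\xi)$ for $\xi\in\ft$. Let $B^\circ\subset B$ be the set where $\Delta(h(\lambda))$ has only simple zeros, and let $M^\circ$ be its preimage in $M$. The polynomials $\Delta$ and $\Delta\circ p$ are reduced. So, by Sard's theorem, adding a generic constant to any $h$ or $L$ gives a point of $B^\circ$ or $M^\circ$.

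The \emph{cameral curve} $\Sigma_h$ is $\{(\lambda,\xi)\in\C\times\ft:\ p(\xi)=h(\lambda)\}$, completed by $|W|$ points over $\lambda=\infty$. For $h\in B^\circ$ it is smooth. It is also connected, being a smoothing of the connected nodal curves of Section 6. With $\ft^*_\Q$ the rational span of $R$, put
$$
\CH_h=\big(H_1(\Sigma_h,\Q)\otimes\ft_\Q^*\big)^W .
$$
The next statement is a framed version of the abelianization of Higgs bundles \cite{Fa,DG,Ng}; for $\so(3)$ see \cite{GZ}. We recall the proof, since its construction is used below.

\begin{prop}\label{fibre}{\bf Proposition}
For $h\in h(M^\circ)$, the level set $M_h$ is a dense open subset of an $n$-dimensional group $\CJ_h$, which is an extension of an abelian variety $A_h$ by an $r$-dimensional torus. The map $\ell\mapsto Y_\ell$ identifies $D^*$ with the invariant vector fields, and $H_1(A_h,\Q)\simeq\CH_h$ as local systems.
\end{prop}
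\pf Consider the triples formed by a $G$-bundle on $\mathbb P^1$, a section $\varphi$ of its adjoint bundle with a double pole at $\infty$ and $p(\varphi)=h$, and a frame at $\infty$ in which $\lambda^{-2}\varphi=a$. The set $M_h$ is the open set of triples with trivial bundle. Put
\begin{equation}\label{kost}
K(\lambda)={\sf e}_0+\sum_kh_k(\lambda){\sf e}_k,
\end{equation}
and fix $g_\infty\in G$ conjugating ${\sf e}_0+\sum_kp_k(a){\sf e}_k$ to $a$. Then $K$, with the transition function $g_\infty\lambda^{-2\rho}$ at infinity, defines a triple. We call it the Kostant triple.

The differential of $\Delta\circ p$ vanishes at the non-regular elements of $\g$. So $\varphi$ is everywhere regular, and all triples are locally isomorphic. They are therefore classified by the commutative algebraic group $H^1(\mathbb P^1,\mathcal Z)$, where $\mathcal Z$ is the sheaf of automorphisms of the Kostant triple. The Lie algebra of $\mathcal Z$ is $\fz=\bigoplus_k\mathcal O(1-2d_k)$, generated over $\C$ by the $\nabla p_k(K)$. The cocycles $\lambda^{-j-1}\nabla p_k$, $0\le j\le2d_k-3$, form a basis of $H^1(\fz)$. By the factorization method \cite{RS}, they generate the flows (\ref{lax}), up to sign.

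The exponential $\fz\to\mathcal Z$ is onto, since the centralizers are connected. Outside a finite set, its kernel is a local system with fibre $P^\vee$ and monodromy $W$. The component group of $H^1(\mathcal Z)$ is $H^2$ of this kernel, that is, the group of coinvariants $(P^\vee)_W=P^\vee/Q^\vee=\pi_1(G)$. Every topological type of bundle occurs, as one sees by regluing with a coweight at one point. Hence the identity component $\CJ_h$ consists of all the topologically trivial triples.

On $\Sigma_h$, the field $\varphi$ defines a reduction to a Borel subgroup, and hence a bundle for the maximal torus. Dividing by the one given by $K$, we obtain a homomorphism $\CJ_h\to{\rm Jac}(\Sigma_h)\otimes P^\vee$, algebraic in $h$. Its differential is the surjection
$$
H^1(\fz)\to H^1(\fz(\infty))=\big(H^1(\Sigma_h,\mathcal O)\otimes\ft\big)^W .
$$
The kernel has dimension $r$ and is tangent to the torus of changes of frame. So $A_h$ is isogenous to the identity component of $({\rm Jac}(\Sigma_h)\otimes P^\vee)^W$. \fine

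\begin{prop}\label{leaves}{\bf Lemma}
Let $q\ne0$. The symplectic leaves of $P_q$ in $M^\circ$ are the nonempty sets
$$
S=M^\circ\cap h^{-1}(B_S),\qquad B_S=h^0+qD\quad(h^0\in B).
$$
They satisfy the assumptions of Section 2. On each of them, $X_L$ has a Hamiltonian which is a function of $h$.
\end{prop}
\pf If $d(F\circ h)=0$ at a point of $M^\circ$, then by (\ref{ham}) $dF$ vanishes on $D+\lambda D+\lambda^2D$, so $dF=0$. Thus $h$ is a submersion, and the functions on $B/qD$ give $2r$ independent Casimirs. Also, $n$ independent fields $Y_\ell$ are Hamiltonian for functions in involution. So $P_q$ has rank $2n$ and the $M_h$ are Lagrangian. The set $S$ is irreducible because the $M_h$ are.

The component $m_\ft$ is a linear function of the coefficients of $\lambda^{2d_k-1}$ in the $h_k$. Its variation along $qf$ is therefore $q_2\,t(f)$, with $t:D\to\ft$ linear. The function $H-\frac12\la m_\ft,Am_\ft\ra$ is the coefficient of $\lambda^2$ in $\frac12\la L,L\ra$. Hence $X_L=Y_\ell$ with $\ell(f)=\ell_0(f)+\la Am_\ft,t(f)\ra$ and $\ell_0$ constant. Since $A$ is symmetric, $\ell$ is a closed $1$-form on $B_S\simeq D$. Its primitive is the required Hamiltonian. \fine

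\section{The reduction of the Poisson tensors to separated form}

Fix a nonzero $\nu\in P^\vee$. For $h\in h(M^\circ)$, choose $n$ points $z_i=(x_i,\xi_i)\in\Sigma_h$ such that the $x_i$ are finite, distinct and not branch points. Put
$$
y_i=\la\nu,\xi_i\ra .
$$
Near $x_i$, write $K(\lambda)=\Ad(u_i(\lambda))\,\xi_i(\lambda)$, where $\xi_i(\lambda)$ is the branch of $\Sigma_h$ through $z_i$. We reglue the Kostant triple near each $x_i$ by $u_i(\lambda-x_i)^{-\nu}u_i^{-1}$, which commutes with $K$.

The number $n$ annihilates $P^\vee/Q^\vee$: it is even, and it equals $N(N-1)$ for $A_{N-1}$, $2r(r-1)$ for $D_r$ and $72$ for $E_6$. So the new triple is topologically trivial and lies in $\CJ_h$. It is a point $L\in M_h$ exactly when there is a rational function $g(\lambda)\in G$, regular on $\C\setminus\{x_1,\dots,x_n\}$, such that
\begin{equation}\label{gauge}
g\,u_i\,(\lambda-x_i)^{\nu}\ \mbox{ is regular at }x_i,\qquad\lim_{\lambda\to\infty}g(\lambda)\lambda^{2\rho}=g_\infty .
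\end{equation}
In this case $g$ is unique, depends algebraically on the data, and $L=\Ad(g)K$.

\begin{prop}\label{abel}{\bf Lemma}
For $f\in D$, let $\psi_f=\sum_kf_k(\lambda)\la\nu,\partial\xi/\partial p_k\ra$, a rational function on $\Sigma_h$. Let $f^1,\dots,f^n$ be a basis of $D$. Then $\det\psi_{f^j}(z_i)$ is not identically zero. Where it is nonzero, the map $(z_1,\dots,z_n)\mapsto\CJ_h$ just defined is a local isomorphism.
\end{prop}
\pf Up to sign, the derivative of the map with respect to $x_i$ is the class in $H^1(\fz)$ of the principal part of $\Ad(u_i)\nu/(\lambda-x_i)$. By Serre duality $H^1(\fz)^*=D$, a principal part $\sum s_k\nabla p_k$ being paired with $f$ by the residue of $\sum s_kf_k\,d\lambda$. Since $\nu=\sum_k\la\nu,\partial\xi/\partial p_k\ra\nabla p_k(\xi)$, the Jacobian matrix is $\pm\psi_{f^j}(z_i)$.

If $\psi_f=0$, then $\sum f_k\,\partial\xi/\partial p_k$ is orthogonal to the whole orbit $W\nu$, by equivariance. This orbit spans $\ft$, so $f=0$. Thus the $\psi_{f^j}$ are linearly independent on the irreducible curve $\Sigma_h$, and the determinant is generically nonzero. \fine

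Let $\widetilde M$ be the variety of the data $(h;z_1,\dots,z_n)$ for which this determinant is nonzero and $g$ exists. By the Lemma, the map $\widetilde M\to M^\circ$ is \'etale, and its image is dense in each $M_h$. So $x_i,y_i$ are algebraic functions on $M$.

\begin{prop}\label{exist}{\bf Theorem}
For every simple $\g$ and every $q$,
\begin{equation}\label{can}
\{x_i,y_j\}_q=q(x_i)\,\delta_{ij},\qquad\{x_i,x_j\}_q=\{y_i,y_j\}_q=0 .
\end{equation}
If $q\ne0$, the pairs $(x_i,\,y_i/q(x_i))$ are Darboux coordinates near the generic point of each symplectic leaf $S\subset M^\circ$ of $P_q$. The HJ equation of $X_L|_S$ has the separated complete integral
\begin{equation}\label{hj}
\mathcal W(x;h)=\sum_{i=1}^n\int^{x_i}\frac{\la\nu,\xi_i(\lambda;h)\ra}{q(\lambda)}\,d\lambda,\qquad h\in B_S .
\end{equation}
\end{prop}
\pf Equations (\ref{can}) are linear in $q$, and the functions $x_i,y_i$ do not depend on $q$. So we may assume that $q$ has two distinct roots $c_1,c_2$, different from the $x_i$. On a leaf, consider the $1$-form
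$$
\Theta(\lambda)=\la K,g^{-1}dg\ra=\la L,dg\,g^{-1}\ra,
$$
where $d$ is taken at fixed $\lambda$. It is rational in $\lambda$. The elements $K(c_j)$ are constant on the leaf, so $-d\Theta(c_j)$ is the Kirillov form of the orbit of $L(c_j)$. Hence
$$
\Omega=\sum_j\frac{d\Theta(c_j)}{q'(c_j)}=d\sum_j\operatorname*{Res}_{\lambda=c_j}\frac{\Theta(\lambda)}{q(\lambda)} .
$$
The other poles of $\Theta/q$ are the $x_i$ and $\infty$. Near $x_i$ we have $g=g_i\,(\lambda-x_i)^{-\nu}u_i^{-1}$ with $g_i$ regular. Since $(\lambda-x_i)^\nu$ fixes $\xi_i(\lambda)$,
$$
\Theta=\la\xi_i(\lambda),\,g_i^{-1}dg_i-u_i^{-1}du_i\ra+\frac{\la\xi_i(\lambda),\nu\ra}{\lambda-x_i}\,dx_i .
$$
So the residue at $x_i$ is $y_i\,dx_i/q(x_i)$. At infinity, $g=\exp(v/\lambda+\cdots)\,g_\infty\lambda^{-2\rho}$ with $v\in\g$, and the residue is the exact form $-d\la a,v\ra/q_2$. The residue theorem gives
$$
\Omega=\sum_i\frac{dx_i\wedge dy_i}{q(x_i)} .
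$$
Since $\Omega$ is nondegenerate, the $2n$ functions $x_i,y_i$ are coordinates on the leaf, and (\ref{can}) follows.

For any $q\neq0$, equations (\ref{can}) give the Darboux property. The equations $y_i/q(x_i)=\partial\mathcal W/\partial x_i$ describe $M_h$, on which the Hamiltonian is constant by Lemma \ref{leaves}. The derivative of $\partial\mathcal W/\partial x_i$ along $qf\in qD$ is $\psi_f(z_i)$. So $\mathcal W$ is complete, by Lemma \ref{abel}. \fine

In type $A$ the construction gives back the known variables of \cite{AHH,Sk,Ge}.

\begin{prop}\label{typeA}{\bf Corollary}
For $\g=\mathfrak{sl}(N)$, every leaf in $M^\circ$ of every $P_q$, $q\ne0$, has a rational separation.
\end{prop}
\pf Choose $\nu$ so that $\lambda^{-\nu}={\rm diag}(\lambda,1,\dots,1)$ in $PGL(N)$. Represent $g$ by a polynomial matrix with coprime entries. Then $\det g$ is proportional to $\prod_i(\lambda-x_i)$, which has degree $N(N-1)$. So we can normalize $g=\lambda^{N-1}(1+O(1/\lambda))\,g_\infty\lambda^{-2\rho}$.

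Let $v_0$ be a highest weight vector of $\C^N$. The polynomial $gv_0$ is bounded, so it equals the constant $v=g_\infty v_0$. Therefore
$$
g\cdot(v_0,Kv_0,\dots,K^{N-1}v_0)=(v,Lv,\dots,L^{N-1}v).
$$
The matrix multiplying $g$ is triangular, with constant nonzero diagonal. Hence the $x_i$ are the roots of the determinant of the right-hand side. Up to a constant factor, $y_i$ is the eigenvalue of $L(x_i)$ on its cokernel. The unordered set of pairs $(x_i,y_i)$ is thus a rational function of $L$. \fine

\rem For $\so(N)$, take $\la u,v\ra=\frac12{\rm tr}\,uv$, and let $\nu$ have eigenvalues $1,-1,0,\dots,0$. Then $g$ lifts to $SO(N)$. Put $s=2\lfloor(N-1)/2\rfloor$ and $b(\lambda)=\prod_i(\lambda-x_i)$. By (\ref{gauge}), $v=b\,gv_0$ is a polynomial vector of degree $n-s$ with fixed leading coefficient. The vector $v_0$ has $\rho$-weight $s/2$, and $K$ lowers weights by at most one. Hence
$$
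v^TL^jv=0\quad(j<s),\qquad v^TL^sv={\rm const}\cdot b^2,\qquad L(x_i)v(x_i)=y_i\,v(x_i).
$$
For $N=3$, $v$ is a constant isotropic vector. The choice $v\propto(0,-i,1)$ gives $b=L_3-iL_2$ and $y_j\propto L_1(x_j)$, which are the variables $(x;y)$ of \cite{MT}.

\section{The monodromy of the invariant manifolds}

Let $\Gamma$ be the monodromy group of $\CH=\CH_h$ over $B^\circ$. Fix a $W$-invariant scalar product on $\ft^*_\Q$. Its tensor product with the intersection form of $\Sigma_h$, divided by $|W|$, is a symplectic form $u\cdot v$ on $\CH$. Intersecting $u\in\CH$ with a cycle $c$ gives an element $u\cap c\in\ft_\Q^*$, and $u\cap wc=w(u\cap c)$ for $w\in W$.

Consider an arc in the $\lambda$-plane joining two branch points of $\Sigma_h$. Suppose that, along a path in $B^\circ$ ending on its boundary, the arc shrinks to an exactly double zero $\lambda_0$ of $\Delta(h(\lambda))$, with $h(\lambda_0)$ a smooth point of $\Delta=0$. The preimage of the arc consists of $|W|/2$ disjoint circles $wc$, where $s_\alpha c=-c$ for the reflection in some root $\alpha$. We call
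$$
\delta=\frac12\sum_{w\in W}wc\otimes w\alpha\in\CH
$$
a \emph{vanishing class} with root $\alpha$.

Adding to the end point of the path $(\lambda-\lambda_0)^2$ times a small generic constant removes all other multiple zeros. So $\Gamma$ contains the product $T_\delta$ of the Dehn twists about the circles $wc$. Since $u\cap c$ changes sign under $s_\alpha$, it is a multiple of $\alpha$. With a suitable sign convention we obtain
\begin{equation}\label{pl}
u\cap c=\frac{2\,u\cdot\delta}{|\alpha|^2}\,\alpha,\qquad T_\delta u=u+\frac{2\,u\cdot\delta}{|\alpha|^2}\,\delta .
\end{equation}

Let $\Xi$ be the set of $\ft$-valued polynomials $\xi=a\lambda^2+b\lambda+c$ for which the $n$ zeros of the polynomials $\alpha(\xi(\lambda))$, $\alpha>0$, are distinct. It is a connected open set of dimension $2r$. Denote these zeros by $\lambda_e$, $e\in E$, and the corresponding roots by $\alpha_e$. Each positive root occurs twice. The curve $\Sigma_{p(\xi)}$ is the union of the rational curves $w\xi(\lambda)$, and over $\lambda_e$ the components $w$ and $ws_{\alpha_e}$ meet in a node.

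For $h$ near $p(\xi)$, the curve $\Sigma_h$ has the equation $\mu^2=\phi_e(h(\lambda))$ near this node. Here $\phi_e$ is the local equation of $\Delta=0$ with $\phi_e\circ p=\alpha_e^2$. Let $t_e(h)$ be the critical value of $\phi_e(h(\lambda))$ near $\lambda_e$. Let $c_e$ be the lift, to the sheet close to $\xi(\lambda)$, of a small positive circle around $\lambda_e$. It defines a vanishing class $\delta_e$ with root $\alpha_e$. A loop near $p(\xi)$ on which each $t_e$ has winding number $l_e$ acts by $\prod_eT_{\delta_e}^{l_e}$.

\begin{prop}\label{generic}{\bf Lemma}
Let $q\ne0$ and let $S$ be a generic leaf of $P_q$. Then:

\noindent a) the map $\pi_1(B_S\cap B^\circ)\to\pi_1(B^\circ)$ is onto;

\noindent b) $B_S$ contains a point $p(\xi)$, $\xi\in\Xi$, at which the $t_e$ are local coordinates on $B_S$.
\end{prop}
\pf a) We use \cite[Lemma 1.5]{No}: if a smooth morphism of smooth connected varieties has connected generic fibre and is onto outside a set of codimension two, the sequence of the fundamental groups of generic fibre, source and target is exact. Apply this to $B^\circ\to B/qD\simeq\C^{2r}$. We must check that no component of the hypersurface $B\setminus B^\circ$ is invariant under translation by $qD$.

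Every component is invariant under the shifts $\lambda\mapsto\lambda+t$. So such a component would be invariant under all the spaces $q(\lambda+t)D$, whose span contains $D$ and hence the constants. But adding a generic constant to any $h$ gives a point of $B^\circ$.

b) Take $\xi\in\Xi$ with all $q(\lambda_e)\ne0$. Suppose that $dt_e(qf)=q(\lambda_e)\,d\phi_e(f(\lambda_e))$ vanishes for all $e$. Consider $\zeta(\lambda)=\sum_kf_k\,\partial\xi/\partial p_k$ along $\xi(\lambda)$. Its only possible pole at $\lambda_e$ is in the component $\alpha_e(\zeta)=d\phi_e(f)/2\alpha_e(\xi)$, so it has no poles. Also $\zeta=O(1/\lambda)$ at infinity. Hence $\zeta=0$ and $f=0$, and the $t_e$ are coordinates on $p(\xi)+qD$.

The map $p:\Xi\to B$ is an immersion along which all $t_e$ vanish. It is therefore transversal to $qD$, and $\Xi\to B/qD$ is dominant. \fine

Define $u_e\in\Q$ by $u\cap c_e=u_e\alpha_e$. By (\ref{pl}),
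\begin{equation}\label{coord}
u\cdot\delta_e=\tfrac12|\alpha_e|^2u_e,\qquad T_{\delta_e}u=u+u_e\delta_e .
\end{equation}
The circles $c_e$ together bound a sheet. So $\sigma(u)=(u_e)_{e\in E}$ defines a map
$$
\sigma:\CH\to V=\Big\{(u_e)\in\Q^E:\ \sum_eu_e\alpha_e=0\Big\}.
$$

\begin{prop}\label{classes}{\bf Lemma}
a) The map $\sigma$ is onto. Its kernel is the span $\CN$ of the $\delta_e$, which is Lagrangian.

\noindent b) If $e,e'$ are the two indices of a positive root, there is a vanishing class $\varepsilon$ with $\sigma(\varepsilon)={\bf 1}_e-{\bf 1}_{e'}$.

\noindent c) If $\alpha,\beta,\alpha+\beta$ are the only positive roots in a plane, there is a vanishing class $\theta$ with $\sigma(\theta)={\bf 1}_e+{\bf 1}_{e'}-{\bf 1}_{e''}$, for some indices $e,e',e''$ of these three roots.

\noindent In b) and c), the root of the class is $W$-conjugate to $\alpha_e$.
\end{prop}
\pf a) Given $(u_e)\in V$, assign $u_e\,w\alpha_e$ to the edge over $\lambda_e$ from $w$ to $ws_{\alpha_e}$ in the dual graph of $\Sigma_{p(\xi)}$. This is a $W$-invariant cycle with coefficients in $\ft^*_\Q$. Lifting it to $\Sigma_h$ and averaging over $W$ proves surjectivity. By (\ref{coord}), $\ker\sigma=\CN^\perp$ and $\dim\CN=\dim V=n-r$. The space $\CN$ is isotropic, and $\dim\CH=2(n-r)$ by Proposition \ref{fibre}. So $\CN=\CN^\perp$.

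b), c) The statements are preserved by transport along paths in $\Xi$, so we may choose $\xi$ freely. Take $c_0\in\ft$ at which exactly the roots in question vanish. The basic invariants of the stabilizer of $c_0$ are coordinates on $\C^r$ near $p(c_0)$. Where $h(\lambda)$ is near $p(c_0)$, the curve $\Sigma_h$ thus consists of copies of the Galois closure of
$$
\mu^2=\phi(h(\lambda))\quad\mbox{in case b)},\qquad\mu^3+\phi'(h(\lambda))\,\mu=\phi(h(\lambda))\quad\mbox{in case c)},
$$
where $\phi$ and $\phi'$ are among these coordinates. Let $v\in\C^r$ be the value of $\partial/\partial\phi$ at $p(c_0)$.

In case b), take $\xi=a(\lambda^2-s^2)+c_0$ and $h=p(\xi)-s^4t\,\alpha_e(a)^2v$. In case c), take $\xi=a\lambda^2+b\lambda+c_0+sc_1$ and $h=p(\xi)+s^3t\,v$. Choose $b,c_1$ so that the three weights of the standard representation of $A_2$, evaluated on $b\lambda+c_1$, are $-\frac23$ and $\frac13\pm\lambda$. Replace $\lambda$ by $s\lambda$, and rescale and shift $\mu$. As $s\to0$, the two equations converge uniformly on compact sets to
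$$
\mu^2=(1-\lambda^2)^2-t,\qquad\qquad\mu\big((\mu-1)^2-\lambda^2\big)=t .
$$
Put $t_*=1$ for the first curve and $t_*=4/27$ for the second. For $0<t<t_*$, each curve has a real oval. The oval projects onto a segment which joins two simple branch points and contains no other branch point. At $t=t_*$ it shrinks to an ordinary node, at which only two sheets meet. As $t\to0$, the segment tends to $[-1,1]$.

This configuration persists for small $s$, with $t_*$ replaced by a nearby complex value. It also persists under a small perturbation which puts $\xi$ in $\Xi$ and the path in $B^\circ$. We obtain a vanishing class $u$ supported over the rescaled disc $|\lambda|<2$. This disc contains just the two, or three, zeros in the statement, so $u_e=0$ for all other $e$. The arc crosses exactly once the small circle around the zero $\lambda_e$ near $-1$. For this index $u\cap c_e$ is a root, conjugate to the root of $u$, and so $u_e=\pm1$. The relation $\sum u_e\alpha_e=0$ determines the remaining entries. \fine

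\section{Rational separation on the symplectic leaves}

\begin{prop}\label{nogo}{\bf Theorem}
Let $q\ne0$ and let $S$ be a generic symplectic leaf of $P_q$.

\noindent a) $S$ has a rational separation if and only if $\g$ is of type $A$.

\noindent b) If $\g$ is not of type $A$ and $r\ge4$, then $S$ has no fibrewise rational separation.
\end{prop}
\pf Type $A$ is covered by Corollary \ref{typeA}. Every other algebra has two root lengths or has rank at least four. These cases are treated in Step 2 and in Steps 3--5, respectively.

\smallskip\noindent\emph{Step 1. The lattice of a separation.}
Suppose that $S$ has a fibrewise rational separation. By Propositions \ref{jac} and \ref{fibre}, there are a dense open set $U\subset B_S\cap B^\circ$, a connected finite \'etale cover $U'\to U$, and a family of curves over $U'$ whose rational homology is $\CH$. If the separation is rational, then $U'=U$.

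Take $h\in U$ near the point $p(\xi)$ of Lemma \ref{generic}. A point of $U'$ over $h$ gives a lattice $\Lambda=H_1(C,\Z)\subset\CH$ with a unimodular intersection form $I$. By Lemma \ref{generic}, $\pi_1(U)$ maps onto $\Gamma$. So every $g\Lambda$, $g\in\Gamma$, also comes from a point of $U'$ over $h$. The pair $(\Lambda,I)$ is invariant under a subgroup of finite index of $\Gamma$, and under all of $\Gamma$ if $U'=U$.

For a vanishing class $\delta$, some power of $T_\delta$ preserves $I$. This means that $(u\cdot\delta)I(v,\delta)=(v\cdot\delta)I(u,\delta)$ for all $u,v$. Hence
$$
I(u,\delta)=\kappa_\delta\,u\cdot\delta\qquad(u\in\CH)
$$
for a constant $\kappa_\delta\ne0$, and $\kappa_\delta=\kappa_{\delta'}$ whenever $\delta\cdot\delta'\ne0$.

By (\ref{coord}), $\sum_e\delta_e\otimes\alpha_e/|\alpha_e|^2=0$. Applying $I(u,\cdot)$ gives $\sum_e\kappa_{\delta_e}u_e\alpha_e=0$ for all $(u_e)\in V$. So there is a linear map of $\ft_\Q^*$ with $\alpha_e\mapsto\kappa_{\delta_e}\alpha_e$. Every root is an eigenvector and $R$ is irreducible, so this map is a scalar $\kappa$. Thus $\kappa_\delta=\kappa$ for the $\delta_e$ and for the classes $\varepsilon,\theta$ of Lemma \ref{classes}.

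\smallskip\noindent\emph{Step 2. Two root lengths.}
Assume $U'=U$, and write $\Lambda\cap\Q\delta_e=\Z k_e\delta_e$ with $k_e\in\Q$. Invariance under $T_{\delta_e}$ gives $u_e\in k_e\Z$ for all $u\in\Lambda$. For the class $\varepsilon$ of the root $\alpha_e$ we have $T_\varepsilon\delta_e=\delta_e\mp\varepsilon$, so $k_e\varepsilon\in\Lambda$. Hence $u_e$ takes on $\Lambda$ exactly the values $k_e\Z$.

The vector $k_e\delta_e$ is primitive and $I$ is unimodular, so $I(\Lambda,k_e\delta_e)=\Z$. By (\ref{coord}),
$$
\tfrac12\,\kappa\,k_e^2\,|\alpha_e|^2=\pm1\qquad(e\in E).
$$
The ratio of any two squared root lengths is therefore the square of a rational number. This excludes $B_r$, $C_r$, $F_4$ and $G_2$, where the ratio $2$ or $3$ occurs.

\smallskip\noindent\emph{Step 3. A unimodular lattice attached to $D_4$.}
Now let $U'$ be arbitrary, $r\ge4$, and $\g$ not of type $A$. Then $R$ contains a root system $R'$ of type $D_4$; for $C_r$ it consists of short roots. Normalize $|\alpha|^2=2$ on $R'$, and let $E'\subset E$ be the indices of its roots. Let $\CN''$ be the span of the $\delta_e$ with $e\notin E'$, and put
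$$
\CH'=\CN''^\perp/\CN'',\qquad\CN'=\CN/\CN'',\qquad V'=V\cap\Q^{E'} .
$$
Then $\CN'$ is Lagrangian in $\CH'$, and $\sigma$ identifies $\CH'/\CN'$ with $V'$.

Let $\mathcal F$ consist of the $\delta_e$ with $e\in E'$, one class $\varepsilon$ for each positive root of $R'$, and one class $\theta$ for each triple $\alpha,\beta,\alpha+\beta$ of positive roots of $R'$. Lemma \ref{classes} applies to these triples, because $R$ does not contain $G_2$. The classes of $\mathcal F$ lie in $\CN''^\perp$. Their transvections generate a subgroup $\Gamma'\subset\Gamma$ which fixes $\CN''$ and acts on $\CH'$. Let $\Lambda_0\subset\CH'$ be the $\Z$-span of $\mathcal F$.

The form is integral on $\Lambda_0$. Indeed, for $u,\delta\in\mathcal F$, the vector $u\cap c=(u\cdot\delta)\alpha$ lies in the even lattice generated by $W\alpha$, in which $\alpha$ is primitive. Next, $\sigma(\Lambda_0)=V'_\Z$, since the vectors $\sigma(\varepsilon)$ and $\sigma(\theta)$ reduce any relation among positive roots to a relation among simple roots, by induction on the height. Finally, by (\ref{coord}) the $\delta_e$ generate the dual of the primitive sublattice $V'_\Z\subset\Z^{E'}$. So $\Lambda_0\cap\CN'$ is this dual, and $\Lambda_0$ is unimodular.

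\smallskip\noindent\emph{Step 4. The group $\Gamma'$.}
Two elements of $\mathcal F$ with product $\pm1$ generate, by their transvections, the group $SL(2,\Z)$ on their span. So they and their opposites are $\Gamma'$-conjugate. Such pairs connect all of $\mathcal F$. Hence $\mathcal D=\Gamma'\mathcal F$ is a single orbit.

To find a diagram $E_6$, take a class $\theta$ and the three classes $\delta_1,\delta_2,\delta_3$ among the $\delta_e$ which it meets. Let $\varepsilon_1,\varepsilon_2$ be the classes $\varepsilon$ of the first two roots. Replacing $\varepsilon_i$ by $T_{\delta_i}\varepsilon_i$ if necessary, we make $\varepsilon_i\cdot\theta$ even.

If $\varepsilon_1\cdot\varepsilon_2$ is even, the chain $\varepsilon_1,\delta_1,\theta,\delta_2,\varepsilon_2$, with $\delta_3$ attached to $\theta$, is $E_6$ modulo $2$. If it is odd, put
$$
\varepsilon_3=T_{\delta_3}T_\theta T_{\delta_1}T_{\varepsilon_1}\varepsilon_2\equiv\varepsilon_2+\varepsilon_1+\delta_1+\theta+\delta_3\pmod 2 .
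$$
Its product is odd with $\delta_3$ and even with $\varepsilon_1,\delta_1,\theta,\delta_2$. So the chain $\varepsilon_1,\delta_1,\theta,\delta_3,\varepsilon_3$, with $\delta_2$ attached to $\theta$, is $E_6$ modulo $2$.

By Proposition \ref{janssen}, the image of $\Gamma'$ contains $Sp(\Lambda_0,\fq)$ for some refinement with $\fq(\delta_1)=1$.

\smallskip\noindent\emph{Step 5. The contradiction.}
By Step 1, $\CN''$ is isotropic for $I$ and has the same orthogonal for both forms. Moreover, $I$ induces $\kappa$ times the given form on $\CH'$, which is spanned by $\mathcal F$. The image of $\Lambda\cap\CN''^\perp$ in $\CH'$ is therefore unimodular for a multiple of that form. By Lemma \ref{position}, after replacing $\Lambda$ by some $g\Lambda$ with $g\in\Gamma'$ and rescaling the identification with $\CH$, we have
$$
\sigma(\Lambda)\cap V'=V'_\Z .
$$
Put $l_e=1$ for $e\in E'$. For $e\notin E'$, choose integers $l_e$ so large that the norm
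\begin{equation}\label{norm}
\sum_{e\in E}\tfrac12\,l_e\,|\alpha_e|^2u_e^2
\end{equation}
exceeds $8$ on $\sigma(\Lambda)\setminus V'$. By Lemma \ref{dfour}, the lattice $\sigma(\Lambda)$ with this norm is not graphic.

By Lemma \ref{generic}, the equations $t_e=b_e\,t^{l_e}$ define a disc in $B_S$ centred at $p(\xi)$. For generic constants $b_e$, a small punctured disc lies in $U$. Join it to $h$ by a path in $U$ close to $p(\xi)$; transport along such a path does not change $\sigma$. After a base change $t\mapsto t^k$, lift the disc to the sheet of $U'$ which carries $\Lambda$. Its monodromy is $T=\prod_eT_{\delta_e}^{kl_e}$. By (\ref{coord}), $I(u,Tu-u)$ is $k\kappa$ times (\ref{norm}). So $\sigma(\Lambda)$ is graphic by Lemma \ref{stable}, a contradiction. \fine

\begin{prop}{\bf Corollary}
For every $N\ge3$, the top on $\so(N)$ is separable in algebraic variables on the generic leaves of every $P_q$, $q\neq0$. A rational separation exists if and only if $N=3,4,6$. For $N\ge8$ there is no fibrewise rational separation.
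\end{prop}
Indeed, $\so(3)$ and $\so(6)$ are of type $A$, and for $\so(4)=\so(3)\oplus\so(3)$ one takes the variables of the two summands together. The other cases follow from Theorems \ref{exist} and \ref{nogo}.

\rem When $q$ has two distinct roots, $L/q$ is the Lax matrix of the two-site Gaudin model in a regular external field. So, outside type $A$, this model has no separation of Sklyanin's form $\mathcal B(x_i)=0$, $y_i=\mathcal A(x_i)$ with $\mathcal A,\mathcal B$ rational in $\lambda$ and in the dynamical variables. For the four algebras $B_2$, $B_3$, $C_3$ and $G_2$ we have excluded rational separations only. Whether they admit fibrewise rational ones is not decided here.

\end{document}
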